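\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\normalfont{(\roman*)}}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{unknotthm}{Theorem~\ref{thm:unknot}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\orb}{\pi_1^{\mathrm{orb}}}

\title{Unperturbed bridge trisections of surfaces in 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

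\begin{document}

\begin{abstract}
Hughes, Kim and Miller proved that any two bridge positions of a surface in a trisected $4$-manifold are related by perturbations and deperturbations. We show that the perturbations cannot be avoided. Once the trisection has been stabilized one time, every surface has infinitely many inequivalent bridge positions of each sufficiently large bridge number, none of which can be deperturbed. In particular, the unknotted sphere has infinitely many unperturbed $8$-bridge positions with respect to the standard genus three trisection of $S^4$. Thus the theorem of Otal and Hayashi--Shimokawa on bridge positions of the unknot fails in dimension four. The case of the genus zero trisection remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Any two bridge positions of a classical knot with respect to a Heegaard surface are related by perturbations and deperturbations. For the unknot much more is true: every bridge position with more than one bridge can be deperturbed. Otal~\cite{otal} proved this for the genus zero splitting of $S^3$, and Hayashi and Shimokawa~\cite{hs} proved it for all Heegaard splittings. Knots with unperturbed bridge spheres which are not minimal were only found much later~\cite{ot,jkot}.

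In dimension four, Heegaard splittings are replaced by the trisections of Gay and Kirby~\cite{gk}. Meier and Zupan~\cite{mz1,mz2} showed that every surface in a trisected $4$-manifold can be put in bridge position. They proved that this position is unique up to perturbation and deperturbation for the genus zero trisection of $S^4$. Hughes, Kim and Miller~\cite{hkm} used their calculus of banded unlink diagrams to prove the same for all trisections.

These uniqueness theorems give no control over the order of the moves. In particular, they leave open whether a bridge position of the unknotted sphere can always be simplified directly. In genus zero, bridge trisections with at most three bridges are standard~\cite{mz1}, and Lewis-Monkman~\cite{lm} has recently studied those with four. Inequivalent bridge trisections of a single $2$-knot were found by Joseph, Meier, Miller and Zupan~\cite{jmmz}, following Islambouli's work on trisections~\cite{isl}. They are distinguished by Nielsen classes in the knot group, which give no information about the unknot.

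In this paper we show that direct simplification fails for every surface in every closed $4$-manifold. By the \emph{stabilization} of a trisection we mean, as in~\cite{gk}, its connected sum with the standard genus three trisection of $S^4$.

\begin{mainthm}
Let $\tri$ be the stabilization of a trisection $\tri'$ of a closed $4$-manifold $X^4$. Let $K\subset X^4$ be a surface which has a $b'$-bridge position with respect to $\tri'$, where $b'\geq 3$. Then for every $b\geq b'+10$, the surface $K$ has infinitely many pairwise inequivalent $b$-bridge positions with respect to $\tri$ which are unperturbed and irreducible.
\end{mainthm}

Every surface satisfies the hypothesis for some $b'$. For the unknot we can use fewer bridges.

\begin{unknotthm}
Let $b=8$ or $b\geq 13$. The unknotted sphere has infinitely many pairwise inequivalent unperturbed $b$-bridge positions with respect to the standard genus three trisection of $S^4$.
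\end{unknotthm}

Our method needs a trisection surface of positive genus, and we do not settle the corresponding question for the genus zero trisection.

The examples are built from $4$-sections in the sense of Islambouli and Naylor~\cite{in}. A $4$-section can be cut along a cross-section and reglued, and this flexibility gives an infinite family of decompositions of one surface. Islambouli and Naylor distinguished $4$-sections of $S^4$ using the two halves into which a cross-section cuts the manifold. A trisection has no such halves, and we use subsurface projections instead. One of our three tangles is a product, which forces each of its compressing curves to look the same in two disjoint subsurfaces. Each of the other two tangles prescribes how its compressing curves look in one of these subsurfaces, by a theorem of Masur and Schleimer~\cite{ms}. Any two of the three conditions are compatible, but the regluing makes the three together incompatible.

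\subsection*{Outline}
\begin{itemize}
\item[] {\bf Section~\ref{sec:bridge}:} We recall bridge trisections, define their complexity, and show how to convert certain $4$-sections into trisections.
\item[] {\bf Section~\ref{sec:model}:} We construct a sequence of bridge positions of an unlink with respect to the standard genus three trisection of $S^4$.
\item[] {\bf Section~\ref{sec:proj}:} We estimate the subsurface projections of their compressing curves.
\item[] {\bf Section~\ref{sec:main}:} We combine these examples with an arbitrary surface and prove Theorem~\ref{thm:main}.
\item[] {\bf Section~\ref{sec:examples}:} We specialize to the unknot in $S^4$ and to $\CP^1\subset\CP^2$.
\end{itemize}

\section{Bridge trisections and 4-sections}\label{sec:bridge}

We work in the smooth category. Closed $4$-manifolds are connected and oriented. Surfaces in them are closed and nonempty, but may be disconnected or nonorientable. We write $I=[0,1]$, and $T_c$ for the Dehn twist about a curve $c$.

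\subsection{Bridge position}

A tangle in a handlebody $H$ is \emph{trivial} if its strands have disjoint bridge disks. The arc in which a bridge disk meets $\partial H$ is a \emph{shadow} of the strand. A \emph{trivial disk system} is a collection of disjoint boundary-parallel disks in a $4$-dimensional $1$-handlebody.

\begin{definition}[\cite{gk,mz2}]
A \emph{trisection} $\tri$ of a closed $4$-manifold $X^4$ is a decomposition into $4$-dimensional $1$-handlebodies $X_1,X_2,X_3$, called \emph{sectors}, such that
\[H_\alpha=X_1\cap X_2,\qquad H_\beta=X_1\cap X_3,\qquad H_\gamma=X_2\cap X_3\]
are handlebodies with common boundary $\Sigma=X_1\cap X_2\cap X_3$. It has type $(g;k_1,k_2,k_3)$ if $\Sigma$ has genus $g$ and $X_i\cong\natural_{k_i}S^1\times B^3$.

A surface $K\subset X^4$ is in \emph{$b$-bridge position} if it meets each sector in a trivial disk system and each handlebody in a trivial tangle with $b$ strands. Two bridge positions are \emph{equivalent} if they differ by a diffeomorphism of $X^4$ which takes sectors to sectors.
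\end{definition}

Bridge positions related by a $\tri$-regular isotopy in the sense of~\cite{hkm} are equivalent. The \emph{standard genus three trisection} of $S^4$ is the connected sum of its three genus one trisections.

We will often use \emph{uniqueness of fillings}: an unlink in $\#_kS^1\times S^2$ bounds a trivial disk system in $\natural_kS^1\times B^3$, and this pair is unique up to diffeomorphism rel boundary. Moreover, trivial disk systems with the same boundary are isotopic rel boundary. See~\cite{lp,liv,mz2}.

\subsection{Perturbation and complexity}

We regard the points of $K\cap\Sigma$ as marked points. A simple closed curve on $\Sigma$ avoids the marked points, and is \emph{essential} unless it bounds a disk containing at most one of them. A \emph{compressing curve} for a handlebody with a tangle is an essential curve which bounds a disk in the complement of the tangle.

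\begin{definition}
The \emph{complexity} of a surface $K$ in bridge position is
\[\kappa(K)=\min\{\,i(c_\alpha,c_\beta)+i(c_\beta,c_\gamma)+i(c_\gamma,c_\alpha)\,\},\]
where $c_\alpha,c_\beta,c_\gamma$ range over the compressing curves for $H_\alpha,H_\beta,H_\gamma$, and $i$ is geometric intersection number. The bridge position is \emph{reducible} if some curve is a compressing curve for all three handlebodies, and \emph{irreducible} otherwise.
\end{definition}

Equivalent bridge positions have the same complexity.

We recall the perturbation move of Meier and Zupan~\cite[Section~6]{mz1},~\cite{mz2} in terms of shadows. Consider a component of the unlink $K\cap\partial X_i$. Choose shadows for its strands which form the boundary of a polygon in $\Sigma$ with no marked points in its interior. Choose an arc across this polygon joining two sides which come from different handlebodies, and push the corresponding arc of $K\cap X_i$ out of $X_i$. The polygon is replaced by two polygons, and the third tangle gains a strand with a shadow joining them. A bridge position obtained in this way is \emph{perturbed}, and the inverse move is a \emph{deperturbation}.

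\begin{lemma}\label{lem:small}
If $K$ is perturbed or reducible, then $\kappa(K)\leq 4$.
\end{lemma}

\begin{proof}
If $K$ is reducible then $\kappa(K)=0$. If $K$ is perturbed, then the boundary of a neighborhood of one of the two new polygons is a compressing curve for two of the handlebodies. The boundary of a neighborhood of the new shadow is a compressing curve for the third. These curves meet twice.
\end{proof}

\subsection{From 4-sections to trisections}\label{sec:four}

Let $S$ be a closed oriented surface with marked points. Let $A,B,C,D$ be handlebodies bounded by $S$, each containing a trivial tangle with ends at the marked points. We suppress the tangles from the notation. We call $(A,B,D,C)$ a \emph{$4$-section} if each of $A\cup B$, $B\cup D$, $D\cup C$ and $C\cup A$ is a connected sum of copies of $S^1\times S^2$ containing an unlink (cf.~\cite{in,iklm}).

A $4$-section determines a surface $U$ in a closed $4$-manifold as follows. Let $Q=I\times[-1,1]$. Attach $A,B,D,C$ to $S\times Q$ over the corners $(0,-1)$, $(1,-1)$, $(1,1)$, $(0,1)$ respectively. Over the four sides of $Q$, attach $1$-handlebodies $Z_{AB},Z_{BD},Z_{CD},Z_{AC}$ containing trivial disk systems. The surface $U$ is the union of these disks with the copies of $Q$ at the marked points.

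\begin{proposition}\label{prop:merge}
Let $d\subset S$ be a simple closed curve, with an annular neighborhood $N$ containing no marked points, and let $F=\overline{S\setminus N}$. Suppose that
\begin{enumerate}
\item each of $A$ and $D$ contains a properly embedded disk which misses the tangle and meets $d$ once, and
\item $A\cup C$ contains a $2$-sphere which misses the link and meets $d$ once.
\end{enumerate}
Then $U$ is in bridge position with respect to a trisection with $\Sigma=\partial(F\times I)$ and
\[H_\alpha=F\times I,\qquad H_\beta=A\cup(N\times I)\cup B,\qquad H_\gamma=C\cup(N\times I)\cup D.\]
Here $A$ and $C$ meet $\Sigma$ in $F^0=F\times\{0\}$, while $B$ and $D$ meet $\Sigma$ in $F^1=F\times\{1\}$.
\end{proposition}

\begin{proof}
We join two opposite sectors across the center of the $4$-section. Set
\begin{align*}
X_1&=Z_{AB}\cup(F\times I\times[-1,0]),\\
X_2&=Z_{CD}\cup(F\times I\times[0,1]),\\
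X_3&=Z_{AC}\cup(N\times Q)\cup Z_{BD}.
\end{align*}
Up to collars, the pairwise intersections are as stated. The surface $F$ is connected by (i), and $U$ meets $F\times I$ in vertical arcs.

By (i), $A$ is the boundary sum of a solid torus, on which $N$ is a longitudinal annulus, and a handlebody $A'$ containing a trivial tangle. Thus $H_\beta\cong A'\natural B$ is a handlebody with a trivial tangle. The same holds for $H_\gamma$.

The sectors $X_1$ and $X_2$ are copies of $Z_{AB}$ and $Z_{CD}$. By (ii), $d$ is a core of an $S^1\times S^2$ summand of $A\cup C$ which misses the link. By uniqueness of fillings, $Z_{AC}=(S^1\times B^3)\natural Z'$, where the disks lie in $Z'$ and $N\times\{0\}\times[-1,1]$ is a standard solid torus in the boundary of the first summand. Hence $X_3\cong Z'\natural Z_{BD}$, and $U\cap X_3$ is a trivial disk system.
\end{proof}

\section{A family of bridge positions in $S^4$}\label{sec:model}

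\subsection{The handlebodies}\label{sec:handlebodies}

Let $P$ be a pair of pants, with oriented boundary components $x,y,z$. Let $t$ be the class of the $S^1$ factor in $P\times S^1$. For $j\in\Z$, fill $P\times S^1$ with solid tori $V_x,V_y,V_z$ whose meridians are
\[x+jt,\qquad y-(j+1)t,\qquad z+t.\]
The result is a circle bundle over $S^2$ with Euler number zero, so it is $S^1\times S^2$. Write $S^1$ as a union of two intervals $J$ and $J'$, and set
\[A=(P\times J')\cup V_z,\qquad B_j=(P\times J)\cup V_x\cup V_y.\]
These are handlebodies of genus two, since $A\cong P\times J'$ and $B_j\cong V_x\natural V_y$. Their common boundary $S$ is the union of the two components $P_+,P_-$ of $P\times\partial J$ and the annuli
\[N=z\times J,\qquad R_x=x\times J',\qquad R_y=y\times J'.\]
Let $d,d_x,d_y$ be the cores of these annuli. Neither $S$ nor $A$ depends on $j$. The curve $d$ is isotopic to the core of $V_z$, which is a fiber, so it meets a sphere in $A\cup B_j$ once.

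Choose disjoint seams $s_x,s_y,s$ in $P$, joining $z$ to $x$, $z$ to $y$, and $x$ to $y$. The two copies of each seam in $P_\pm$, joined by vertical arcs in the annuli, form a curve on $S$. Call these curves $t_x,t_y$ and $m$, and orient $t_x$ and $t_y$ like $t$. We record three facts which follow from the filling slopes.
\begin{itemize}
\item The curve $m$ bounds a disk in $A$, and misses $N$.
\item One of the twists $T_d^{\pm1}$ takes $t_x,t_y$ to curves $\delta_x,\delta_y$ which bound disks in $A$. Their homology classes are $t_x+d$ and $t_y+d$, and each meets $d$ once.
\item The handlebody $B_j$ has a system of meridians in the classes $d_x+jt_x$ and $d_y-(j+1)t_y$, obtained by twisting $d_x$ about $t_x$ and $d_y$ about $t_y$. Consequently, one of the maps $(T_{t_y}T_{t_x}^{-1})^{\pm1}$ takes $B_j$ to $B_{j-1}$ for every $j$.
\end{itemize}

Proposition~\ref{prop:merge}, with no marked points, applies to the $4$-section $(A,B_2,A,B_3)$ and the curve $d$. It gives a trisection $\tri_3$ of type $(3;1,1,1)$.

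\begin{lemma}\label{lem:standard}
The trisection $\tri_3$ is the standard genus three trisection of $S^4$.
\end{lemma}

\begin{proof}
For any handlebody $B$ bounded by $S$, write
\[\beta(B)=A\cup(N\times I)\cup B,\qquad\gamma(B)=B\cup(N\times I)\cup A.\]
These handlebodies are bounded by $\Sigma=\partial(F\times I)$, and are exchanged by the reflection of $I$. Let $m^0\subset F^0$ and $m^1\subset F^1$ be the copies of $m$. Cutting $A$ along the disk bounded by $m$ leaves a collar of $N$. Hence compressing $\Sigma$ along $m^0$ gives $S$, and $\beta(B)$ is $B$ with a $1$-handle. In particular, a diffeomorphism of $\Sigma$ which is the identity near $m^0$, and induces $g$ on $S$, takes $\beta(B)$ to $\beta(gB)$.

Let $\Gamma$ be the group of mapping classes $g$ of $S$ for which some diffeomorphism of $F\times I$ takes $\beta(B)$ to $\beta(gB)$ and $\gamma(B)$ to $\gamma(gB)$, for all $B$. We claim that $T_{t_y}T_{t_x}^{-1}\in\Gamma$.

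Fix one side of $m$. For a loop $\ell$ in $S\setminus m$ based at this side, let $\sigma_\ell$ be the map which slides this side of $m$ around $\ell$. It is defined up to powers of $T_m$. Suppose that $g=T_m$, or that $g=\sigma_\ell$ for a simple loop $\ell\subset F$ parallel to $d$. Then $g$ is supported in $F$, and becomes isotopic to the identity rel $\partial F$ when $m$ is compressed. The map $g\times\id$ shows that $g\in\Gamma$.

The curves $\delta_x,\delta_y,m$ bound a pair of pants, so $T_{\delta_y}T_{\delta_x}^{-1}T_m^{-1}=\sigma_\delta$ for a loop $\delta$ parallel to $\delta_x$. Let
\[a=\partial\big((\delta_x\cap F)\times I\big)\subset\Sigma,\]
and let $a'$ be the band sum of $a$ and $m^1$ along an arc in $F^1$ which corresponds to this pair of pants. Compressing $m^0$ takes $a,a',m^1$ to $\delta_x,\delta_y,m$. The map $E=T_{a'}T_a^{-1}T_{m^1}^{-1}$ is an eyeglass twist in the sense of~\cite{fs}. It is a slide of one side of $a$, so it extends over $F\times I$. It is also a slide of one side of $m^1$, so it preserves every $\gamma(B)$. It takes $\beta(B)$ to $\beta(\sigma_\delta^{\pm1}B)$. Composing $E$ with its conjugate by the reflection shows that $\sigma_\delta\in\Gamma$.

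Up to a power of $T_m$, the map $T_{t_y}T_{t_x}^{-1}$ is the slide around $T_d^{\mp1}(\delta)$. Since $\delta$ meets $d$ once, this loop is the product of $\delta$ with a simple loop in $F$ parallel to $d$. This proves the claim.

Applying the claim three times, we may replace the handlebodies of $\tri_3$ with $F\times I$, $\beta(B_{-1})$ and $\gamma(B_0)$. The curve $d_y$ bounds a disk in $B_{-1}$. The curve $\delta_x$ misses $d_y$ and has class $t_x-d_x-d_y$, so after compressing $d_y$ it is isotopic to the other meridian of $B_{-1}$. Therefore $a$ bounds disks in both $F\times I$ and $\beta(B_{-1})$. It meets the copy of $d_x$ in $F^0$ once, and that curve bounds a disk in $\gamma(B_0)$.

By the stabilization criterion of Meier, Schirmer and Zupan~\cite[Section~3]{msz}, $\tri_3$ is therefore the sum of the genus one trisection of type $(1;1,0,0)$ and a trisection of type $(2;0,1,1)$. By~\cite[Theorem~1.2]{msz}, a genus $g$ trisection with some $k_i\geq g-1$ is a connected sum of genus one trisections. Here the summands must have types $(1;0,1,0)$ and $(1;0,0,1)$.
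\end{proof}

\subsection{The tangles}\label{sec:tangles}

From now on $B=B_2$ and $C=B_3$, and $D$ is a second copy of the handlebody $A$. Both $B$ and $C$ contain $P\times J$.

Fix a collar of $z$ in $P$. We identify each of $A$ and $D$ with $P\times J$, in such a way that $z\times J$ is attached to $N$ by the identity. The surfaces $P\times\partial J$ are then attached to $P_\pm$ by the identity, except for one Dehn twist about a curve in $P_+$ parallel to $z$. We place this curve outside the collar. Thus all four handlebodies contain the product of the collar with $J$, and these four products agree on $S$.

Let $O$ be a disk in the collar which meets $z$ in an arc. Choose points $p_1,\ldots,p_6$ in order along an arc in the interior of $O$, and let $e_i$ be the subarc from $p_i$ to $p_{i+1}$. The marked points of $S$ are the twelve copies of these points in $P_\pm$.

Start with the six vertical strands $\{p_i\}\times J$ in each handlebody. To \emph{clasp along $e_i$} is to perform band surgery along $e_i\times\{\mathrm{pt}\}$, using a band with one full twist. This replaces two vertical strands with two arcs hooked once around each other, one with both ends on $P_+$ and one with both ends on $P_-$. We define four trivial tangles:
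\begin{itemize}
\item in $B$ and $C$, keep the vertical strands;
\item in $A$, clasp along $e_2$ and $e_4$;
\item in $D$, clasp along $e_3$ and $e_5$.
\end{itemize}
The closure of a clasp by two vertical strands is an unknot, so $(A,B,D,C)$ is a $4$-section. The tangles lie in the balls $O\times J$. Hence this is the connected sum of the $4$-section of Subsection~\ref{sec:handlebodies} with a genus zero $4$-section which contains the whole surface. The disks and sphere required by Proposition~\ref{prop:merge} can be chosen to miss these balls.

Let $\Delta$ and $\Omega$ be small disk neighborhoods of $e_1$ and $e_5$, and set
\[G=\overline{P\setminus(\Delta\cup\Omega)}.\]
This is a planar surface with five boundary components and marked points $p_3,p_4$. Let $\phi_s$ be an isotopy of $P$ which drags $\Omega$ around a filling loop in $P\setminus(\Delta\cup\{p_3,p_4\})$. We take it to be fixed on $\partial P\cup\Delta\cup\{p_3,p_4\}$, and take $\phi=\phi_1$ to be the identity on $\Omega$. By Kra's theorem~\cite{kra}, pushing a puncture around a filling loop gives a pseudo-Anosov mapping class. So $\phi$ is pseudo-Anosov on $G$.

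Let $\Phi:S\to S$ act by $\phi$ on both $P_+$ and $P_-$, and by the identity elsewhere. It extends by $\phi\times\id$ over $B$ and $C$, preserving their tangles, and it fixes $N$. Therefore
\[(A,\,B,\,\Phi^nD,\,C)\]
is a $4$-section satisfying the hypotheses of Proposition~\ref{prop:merge}, for every $n\geq0$. Let $U_n$ be the resulting surface in $12$-bridge position. If the marked points are forgotten, then $\Phi$ is isotopic to the identity rel $N$ and rel the copies of $\Delta$. So each $U_n$ lies in $S^4$, in bridge position with respect to the same trisection $\tri_3$.

\subsection{Identifying the surfaces}

Let $\Delta_*\subset\Sigma$ be the copy of $\Delta$ in $P_+\times\{1\}\subset F^1$. Its neighborhood $\Delta_*\times D^2$ is a $4$-ball which meets $U_n$ in two parallel disks.

\begin{proposition}\label{prop:identify}
The surface $U_n$ is an unlink of two spheres, and it meets the complement of $\Delta_*\times D^2$ in a trivial disk system.
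\end{proposition}

\begin{proof}
The ball $\Delta_*\times D^2$ is a regular neighborhood of a copy of the arc $e_1$. We may slide this arc to lie over any point of $Q$.

First let $n=0$. If all four tangles were vertical, then the surface would consist of six parallel unknotted spheres $S^2\times\{p_i\}\subset S^2\times O$. A clasp along $e_i$ adds a band in one adjacent sector and the dual band in the other. It therefore adds a tube along a copy of $e_i$. So $U_0$ is obtained from six parallel spheres by tubing along $e_2,e_3,e_4,e_5$. Absorbing the sixth, fifth, fourth and third spheres in turn leaves two parallel spheres joined by $e_1$, as required.

For general $n$, cut $S^4$ along the $3$-manifold $M=B\cup C$ lying over a diagonal of $Q$. Let $W_A$ and $W_D$ be the halves containing $A$ and $D$. The manifold $M$ contains $P\times S^1$, formed from two copies of $P\times J$, and $U_0\cap M=\{p_1,\ldots,p_6\}\times S^1$. Let $f_s$ be the isotopy of $M$ which is $\phi_s\times\id$ on $P\times S^1$ and the identity elsewhere. The pair $(S^4,U_n)$ is obtained from $(S^4,U_0)$ by regluing the two halves with $f_1^n$. It suffices to extend $f_1$ over $(W_D,U_0\cap W_D)$, since we may place the arc $e_1$ in $W_A$.

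The component of $U_0\cap W_D$ bounded by $\{p_5,p_6\}\times S^1$ consists of two parallel disks joined by a tube along $e_5$. Widening the tube isotopes it, away from the other components, to the annulus $e_5\times S^1$ pushed slightly into $W_D$. So there is a collar $M\times[0,2]$ of $M=M\times\{0\}$ in $W_D$ such that this component lies in $\Omega\times S^1\times[0,1)$, and the other components meet the collar in $\{p_1,\ldots,p_4\}\times S^1\times[0,2]$. Extend $f_1$ by using $f_1$ on $M\times\{r\}$ for $r\leq1$, using $f_{2-r}$ for $1\leq r\leq2$, and using the identity outside the collar. This extension fixes $U_0\cap W_D$ pointwise.
\end{proof}

\section{Projections of compressing curves}\label{sec:proj}

\subsection{Overview}

Let $H_\alpha,H_\beta,H_{\gamma,n}$ be the three handlebodies, with their tangles, for $U_n$. Only the last depends on $n$. It is the image of $H_{\gamma,0}$ under the map of $\Sigma$ which is $\Phi^n$ on $F^1$ and the identity elsewhere.

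\begin{notation}
Let $G_\pm\subset P_\pm$ be the two copies of $G$ in $F$, and let $G^0_\pm\subset F^0$ and $G^1_\pm\subset F^1$ be the four copies in $\Sigma$. Let $\AC(G)$ be the arc and curve graph of $G$, with marked points treated as punctures, and let $d_G$ be its metric. If a curve $c\subset\Sigma$ cannot be isotoped off $G^i_\pm$, we say that it \emph{cuts} $G^i_\pm$. In that case, $\pi^i_\pm(c)\subset\AC(G)$ is the set of components of $c\cap G^i_\pm$ when $c$ is in minimal position. It has diameter at most one.
\end{notation}

Our goal is the following statement. Its proof depends on the fact that \emph{each of the two boundary components of $F$ lies in $G_+$ or in $G_-$}.

\begin{proposition}\label{prop:proj}
There is a bounded set $\mathcal B\subset\AC(G)$, independent of $n$, with the following properties.
\begin{enumerate}
\item For each compressing curve $c$ of $H_\alpha$ there is a sign such that $c$ cuts both $G^0_\pm$ and $G^1_\pm$, and $d_G(\pi^0_\pm(c),\pi^1_\pm(c))\leq1$.
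\item Each compressing curve $c$ of $H_\beta$ cuts $G^0_+$ and $G^0_-$, and $\pi^0_\pm(c)\subset\mathcal B$ for both signs.
\item Each compressing curve $c$ of $H_{\gamma,n}$ cuts $G^1_+$ and $G^1_-$, and $\pi^1_\pm(c)\subset\phi^n(\mathcal B)$ for both signs.
\end{enumerate}
\end{proposition}

We use three published results. They are stated for curve graphs, which are quasi-isometric to arc and curve graphs.

\begin{theorem}[Masur--Schleimer {\cite[Theorem~1.1]{ms}}]\label{thm:ms}
Let $V$ be a handlebody, and let $Y\subset\partial V$ be a connected essential subsurface which is incompressible in $V$ and is cut by the boundary of every essential disk. Suppose that the projections of these boundaries to $Y$ form a set of diameter at least $61$. Then $Y$ is a component of the horizontal boundary of an $I$-bundle in $V$ whose horizontal boundary lies in $\partial V$.
\end{theorem}

\begin{theorem}[Rafi--Schleimer \cite{rs}]\label{thm:rs}
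Lifting curves along a finite cover of orientable hyperbolic $2$-orbifolds is a quasi-isometric embedding of curve graphs.
\end{theorem}

\begin{theorem}[Masur--Minsky \cite{mm}]\label{thm:mm}
The orbits of a pseudo-Anosov map in the curve graph are quasi-geodesics. In particular, $d_G(\mathcal B,\phi^n(\mathcal B))\to\infty$ for every nonempty bounded set $\mathcal B$.
\end{theorem}

\subsection{The product handlebody}

Disks in a product are known to have nearby projections to its two ends~\cite{ms}; see also~\cite{li}. We need a sharper statement, which finds two nearby arcs at the same boundary component.

In this subsection, remove the marked points from $F$. Let $E\subset F\times I$ be a properly embedded disk whose boundary consists of $k\geq1$ arcs in $F^0$, $k$ arcs in $F^1$, and $2k$ vertical arcs in $\partial F\times I$. Each vertical arc joins an arc in $F^0$ to an arc in $F^1$. Call it \emph{good} if the images of these two arcs in $F$ can be properly isotoped to be disjoint.

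\begin{lemma}\label{lem:corner}
Some vertical arc of $\partial E$ is good.
\end{lemma}

\begin{proof}
If $k=1$, then the two arcs are homotopic in $F$, and hence isotopic. For $k\geq2$ we prove a stronger statement by induction: given an arc $w$ of $\partial E\cap F^1$, some good vertical arc is not adjacent to $w$. We do not assume that the arcs are essential.

Let $u$ be an arc of $\partial E\cap F^0$. Let $u'$ be a parallel copy which misses $\partial E\cap F^0$, and let $R=u'\times I$. Isotope $\partial E\cap F^1$ rel endpoints to meet $u'\times\{1\}$ minimally, and remove all circles of $E\cap R$. If $E\cap R$ is empty, then both vertical arcs adjacent to $u$ are good. They are adjacent to different arcs in $F^1$, so we are done.

Otherwise, every arc of $E\cap R$ has both ends on $u'\times\{1\}$. An outermost one cuts off a bigon from $R$, whose other side is an arc $\eta\subset F^1$. Let $w_1,w_2$ be the arcs of $\partial E\cap F^1$ containing the ends of $\eta$. If $w_1=w_2$, then the bigon and a subdisk of $E$ show that $\eta$ and a subarc of $w_1$ form a null-homotopic loop. Since $F^1$ is incompressible, this contradicts minimality. So $w_1\neq w_2$.

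Boundary-compress $E$ along the bigon. Each of the two resulting disks has fewer than $k$ arcs in $F^0$, and at least one. Each has one new arc in $F^1$, made from a copy of $\eta$ and parts of $w_1$ and $w_2$. All other arcs are unchanged. Choose one of these disks, $E'$, which does not have $w$ as an unchanged arc. Let $w'$ be its new arc.

If $E'$ has at least two arcs in $F^0$, then by induction it has a good vertical arc not adjacent to $w'$. This is a good vertical arc of $E$ not adjacent to $w$. If $E'$ has just one arc $u_1$ in $F^0$, then $u_1$ is isotopic to $w'$, which can be pushed off $w_1$ and $w_2$. So both vertical arcs of $E$ adjacent to $u_1$ are good. One is adjacent to $w_1$ and the other to $w_2$, so one of them is not adjacent to $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}(i)]
The surfaces $F^0$ and $F^1$ are incompressible, so $c$ crosses $\partial F\times I$. In minimal position, $c$ consists of vertical arcs and essential arcs in $F^0$ and $F^1$. By Lemma~\ref{lem:corner}, there are arcs of $c$ in $F^0$ and $F^1$ which start on the same component of $\partial F$ and can be made disjoint in $F$. That component lies in $G_+$ or $G_-$. Both arcs cut this subsurface, and their projections to it are disjoint.
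\end{proof}

\subsection{The other two handlebodies}

We now regard the tangles and marked points as singular sets of order two, and use orbifold fundamental groups.

\begin{lemma}\label{lem:inject}
The group $\orb(F)$ injects into $\orb(B)$ and $\orb(C)$. The groups $\orb(P_\pm)$ inject into $\orb(A)$ and $\orb(D)$.
\end{lemma}

\begin{proof}
The group $\orb(B)$ is obtained by amalgamating $\orb(P)$ with $\pi_1(V_x)$ along $\langle x\rangle$ and with $\pi_1(V_y)$ along $\langle y\rangle$. These subgroups have indices $2$ and $3$ in $\pi_1(V_x)$ and $\pi_1(V_y)$. For $C$ the indices are $3$ and $4$. The surface $F$ is the union of $P_+$, $P_-$, $R_x$ and $R_y$. An arc crossing $R_x$, closed up through $x\times J$, represents an element of $\pi_1(V_x)$ outside $\langle x\rangle$, and similarly for $R_y$. Hence a loop in $F$ which crosses these annuli minimally, and at least once, gives a reduced word in the amalgam. A nontrivial loop in $P_\pm$ is also nontrivial in the amalgam. This proves the first statement.

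Cut $A$ or $D$ along the vertical annuli around its two clasps. One piece is a product. The other two are rational tangles, and in each of these the core of the annulus has infinite order. Each end disk of a rational tangle therefore injects, because its group is infinite dihedral and every proper quotient of that group is finite. So $P_\pm$ is a union of injective pieces, each containing the whole of the adjacent edge groups. The second statement follows from the normal form for amalgams.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}(ii) and (iii)]
We first treat $H_\beta$ and $G^0_+$. The complement of $G^0_+$ in $\Sigma$ consists of the copies of $\Delta$ and $\Omega$ in $P_+\times\{0\}$ and one further component $L$. Up to collars, $L$ is the union of $P_-\times\{0\}$ and $F^1$ along a curve parallel to $d$. By Lemma~\ref{lem:inject}, the map
\[\orb(L)=\orb(P_-)*_{\langle d\rangle}\orb(F)\longrightarrow\orb(A)*_{\langle d\rangle}\orb(B)=\orb(H_\beta)\]
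is injective. The groups of $G^0_+$ and of the two disks also inject, as these are essential subsurfaces of $P_+$. In particular, every compressing curve cuts $G^0_+$.

Choose a homomorphism $\epsilon:\orb(H_\beta)\to\Z/2$ which is $1$ on the meridian of every strand. The curve $x\subset\partial G^0_+$ meets the disk bounded by $m^0$ once, so we may arrange that $\epsilon(x)=1$. The corresponding branched double cover $V$ is a handlebody. Let $Y\subset\partial V$ be the preimage of $G^0_+$, which is connected. Both $Y$ and the components of its complement are $\pi_1$-injective in $V$. So $Y$ is incompressible, and it is cut by every essential disk. We show that $Y$ is not a horizontal boundary component of an $I$-bundle as in Theorem~\ref{thm:ms}.

Suppose first that the $I$-bundle is a product. Its other horizontal boundary component is incompressible and is not an annulus, so it lies in the preimage of $L$. Consider the strand of the clasp along $e_4$ which has both ends on $P_+$. Together with the copy of $e_4$ in $P_+$, it bounds a disk in $A$, which is punctured by the other strand of the clasp. Counting intersections with this disk gives a homomorphism $\chi:\orb(H_\beta)\to\Z/2$ which vanishes on $L$. Let $\ell\subset G^0_+$ be the product of $x$ with a loop around $p_4$. Then $\epsilon(\ell)=0$ and $\chi(\ell)=1$. So $\ell$ lifts to a loop in $Y$ which is not freely homotopic into the preimage of $L$. This is a contradiction.

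Suppose next that the $I$-bundle is twisted. Then each component of $\partial Y$ cobounds an annulus in $V$ with a different component of $\partial Y$. Exactly one component lies over $x$, and its image in $H_1(H_\beta;\mathbb Q)$ is $2x$. The images of the others are multiples of $y$, multiples of $z$, or zero. But
\[H_1(H_\beta;\mathbb Q)=H_1(B;\mathbb Q)\oplus\mathbb Q\,x,\]
the class $z=d$ is nonzero in the first summand, and $y=-x-z$. This is again a contradiction.

By Theorem~\ref{thm:ms}, the essential disks of $V$ have bounded projection to $Y$. Compressing curves of $H_\beta$ lift to boundaries of such disks. By Theorem~\ref{thm:rs}, their projections to $G^0_+$ form a bounded set.

The same argument applies to $G^0_-$, using the other strand of the clasp. It also applies to $H_{\gamma,0}$ and $G^1_\pm$, with $D$, $C$ and $e_3$ in place of $A$, $B$ and $e_4$. Let $\mathcal B$ be the union of the four bounded sets. This proves (ii), and (iii) for $n=0$. The general case of (iii) follows because $\Phi^n$ acts by $\phi^n$ on both $G_+$ and $G_-$.
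\end{proof}

\section{Non-uniqueness of bridge trisections}\label{sec:main}

We will attach $U_n$ to an arbitrary surface along the disk $\Delta_*$. If the attaching disk on the other side is complicated enough, then Proposition~\ref{prop:proj} survives.

\subsection{Thick disks}

Let $K$ be in $b'$-bridge position with respect to a trisection $\tri'$ with central surface $\Sigma'$.

\begin{definition}
A disk $\Delta'\subset\Sigma'$ containing two marked points is \emph{thick} if every compressing curve, for each of the three handlebodies, meets $\partial\Delta'$ at least four times.
\end{definition}

\begin{lemma}\label{lem:thick}
If $b'\geq3$, then $\Sigma'$ contains a thick disk.
\end{lemma}

\begin{proof}
This is the argument of Masur~\cite{masur} and Hempel~\cite{hempel}, with marked points. Fix one of the three handlebodies, and let $\Lambda$ be the closure of its compressing curves in the space $\PML$ of projective measured laminations. We show that $\Lambda$ is nowhere dense.

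Choose a pants decomposition of $\Sigma'$ by compressing curves, including a curve around a shadow of each strand. By an outermost arc argument, any other compressing curve contains an essential arc in an unmarked pair of pants with both ends on one boundary component. So $\Lambda$ misses the open set of laminations whose weights satisfy the strict triangle inequalities in every unmarked pair of pants. Thus $\Lambda\neq\PML$.

The set $\Lambda$ is invariant under twists about compressing curves. Since $b'\geq3$, these curves fill $\Sigma'$. Taking limits of high powers of twists shows that every nonempty closed invariant set contains some compressing curve, and then that it contains all of them. The frontier of $\Lambda$ is such a set, as $\PML$ is connected. So $\Lambda$ equals its frontier, and is nowhere dense.

Stable laminations of pseudo-Anosov maps are dense in $\PML$. Choose one, $\lambda$, outside all three sets $\Lambda$. By iterating the map, we find curves $c_k\to\lambda$, each bounding a disk with two marked points. Suppose that infinitely many $c_k$ meet a compressing curve at most twice. A limit of those compressing curves has zero intersection with $\lambda$, and so equals $\lambda$. This contradicts the choice of $\lambda$.
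\end{proof}

\subsection{Summing along a disk}

Fix a thick disk $\Delta'$. Remove $\Delta'\times D^2$ from $(X^4,K)$ and $\Delta_*\times D^2$ from $(S^4,U_n)$, and glue the remaining pieces using an identification of $\Delta'$ with $\Delta_*$. By Lemma~\ref{lem:standard}, the result is $X^4$ with the stabilization $\tri$ of $\tri'$. Let $K_n$ be the resulting surface. It is obtained from $K$ by replacing two parallel disks in a $4$-ball with two disks which, by Proposition~\ref{prop:identify}, also form a trivial disk system. Hence $K_n$ is isotopic to $K$.

\begin{lemma}\label{lem:sum}
The surface $K_n$ is in $(b'+10)$-bridge position with respect to $\tri$.
\end{lemma}

\begin{proof}
Each new handlebody is the union of two old ones along $\Delta_*$. Each new sector is the union of two old ones along a ball $\Delta_*\times I$.

Consider one of $H_\alpha,H_\beta,H_{\gamma,n}$. The two strands which end in $\Delta_*$ have disjoint bridge disks whose shadows meet $\Delta_*$ only in initial segments. This is clear for $H_\alpha$. For $H_{\gamma,0}$, take the vertical disks in $D=P\times J$ over arcs from $p_1$ and $p_2$ to $x$ which avoid the clasps. For $H_{\gamma,n}$, apply $\Phi^n$. For $H_\beta$, take the vertical disks in $B$ over arcs from $p_1$ and $p_2$ to $z$, and complete them with copies of the disk in $A$ bounded by $\delta_x$.

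In each case, a neighborhood of $\Delta_*$ and the two bridge disks is a product $\Delta_*\times I$ with two vertical strands, and it is a boundary summand of the handlebody. Gluing this summand along $\Delta_*$ changes nothing. So each new tangle is a boundary sum of trivial tangles.

Now consider the boundary of a sector of $\tri_3$. The two components of the link which pass through $\Delta_*\times I$ bound disjoint disks which miss the other components and meet $\Delta_*\times I$ in vertical rectangles. In $A\cup B$ and $C\cup D$, such disks lie in the union of the two balls $O\times J$, and for general $n$ we apply $\Phi^n$. The boundary of the third sector is obtained from $B\cup\Phi^nD$ by replacing a neighborhood of $d$ with the exterior of $d$ in $A\cup C$. This exterior is a solid torus with the same meridian, and its link lies in a ball. So the same disks are available there.

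A neighborhood of $\Delta_*\times I$ and these two disks is a ball which splits the two components off from the link. By uniqueness of fillings, the sector has a boundary summand $\Delta_*\times I\times I$ containing two product disks. As before, each new disk system is therefore a boundary sum of trivial ones. The number of strands in each tangle is $b'+12-2$.
\end{proof}

The four subsurfaces $G^i_\pm$ miss the interior of $\Delta_*$, so they lie in the central surface of $\tri$.

\begin{lemma}\label{lem:transfer}
Let $c$ be a compressing curve for one of the handlebodies of $K_n$. Then the corresponding handlebody of $U_n$ has a compressing curve $\bar c$ with the following property. If $\bar c$ cuts $G^i_\pm$, then so does $c$, and $d_G(\pi^i_\pm(c),\pi^i_\pm(\bar c))\leq1$.
\end{lemma}

\begin{proof}
Write the handlebody as $H\cup_{\Delta_*}H'$, where $H$ belongs to $\tri_3$ and $H'$ to $\tri'$. Put $c$ in minimal position with respect to the boundaries of the four subsurfaces, which include $\partial\Delta_*$. The disk $\Delta_*$ is incompressible in the tangle complement on both sides. So $c$ bounds a disk $E$ in the tangle complement which meets $\Delta_*$ only in arcs. If there are no arcs, then $E\subset H$ because $\Delta'$ is thick, and we take $\bar c=c$.

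Otherwise, an outermost arc cuts off a subdisk of $E$. Its boundary $\bar c$ is the union of a subarc $w$ of $c$ and an arc in $\Delta_*$. The curve $\bar c$ does not bound an unmarked disk in the surface, by minimality. It does not bound a once-marked disk, since meridians of the strands are not null-homotopic. So it is a compressing curve for $H$ or $H'$, and thickness rules out $H'$.

If the arc in $\Delta_*$ separates the two marked points, then $\bar c$ meets the complement of $\Delta_*$ in $w$. If it does not, then $\bar c$ is isotopic to a curve disjoint from $\Delta_*\cup w$ and contained in a neighborhood of it. In both cases, $w$ cuts every $G^i_\pm$ that $\bar c$ cuts, and their projections are disjoint.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $\tri$ be the stabilization of a trisection $\tri'$ of a closed $4$-manifold $X^4$. Let $K\subset X^4$ be a surface which has a $b'$-bridge position with respect to $\tri'$, where $b'\geq 3$. Then for every $b\geq b'+10$, the surface $K$ has infinitely many pairwise inequivalent $b$-bridge positions with respect to $\tri$ which are unperturbed and irreducible.
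\end{theorem}

\begin{proof}
After perturbing $K$, we may assume that $b=b'+10$. By Lemmas~\ref{lem:thick} and~\ref{lem:sum}, the surfaces $K_n$ are $b$-bridge positions of $K$ with respect to $\tri$. We claim that $\kappa(K_n)\to\infty$.

Suppose that $c_\alpha,c_\beta,c_\gamma$ are compressing curves for $K_n$ whose intersection numbers sum to at most $k$. Let $\bar c_\alpha,\bar c_\beta,\bar c_\gamma$ be given by Lemma~\ref{lem:transfer}. Choose the sign supplied by Proposition~\ref{prop:proj}(i) for $\bar c_\alpha$, and omit it from the notation. Consider the sequence
\[\pi^0(\bar c_\beta),\ \ \pi^0(c_\beta),\ \ \pi^0(c_\alpha),\ \ \pi^0(\bar c_\alpha),\ \ \pi^1(\bar c_\alpha),\ \ \pi^1(c_\alpha),\ \ \pi^1(c_\gamma),\ \ \pi^1(\bar c_\gamma).\]
By Proposition~\ref{prop:proj} and Lemma~\ref{lem:transfer}, all of these sets are nonempty. The first lies in $\mathcal B$ and the last lies in $\phi^n(\mathcal B)$.

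The second and third sets consist of arcs or curves which meet at most $k$ times, and so do the sixth and seventh. Their distances are therefore bounded in terms of $k$. Every other consecutive pair is at distance at most one. Thus $d_G(\mathcal B,\phi^n(\mathcal B))$ is bounded in terms of $k$ alone. By Theorem~\ref{thm:mm}, this holds for only finitely many $n$, which proves the claim.

Pass to a subsequence along which $\kappa(K_n)$ is strictly increasing and greater than $4$. These bridge positions are pairwise inequivalent. By Lemma~\ref{lem:small}, they are unperturbed and irreducible.
\end{proof}

\section{Examples in $S^4$ and $\CP^2$}\label{sec:examples}

\begin{theorem}\label{thm:unknot}
Let $b=8$ or $b\geq 13$. The unknotted sphere has infinitely many pairwise inequivalent unperturbed $b$-bridge positions with respect to the standard genus three trisection of $S^4$.
\end{theorem}

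\begin{proof}
For $b\geq13$, apply Theorem~\ref{thm:main} to a $3$-bridge position of the unknot with respect to the genus zero trisection.

For $b=8$, repeat the construction of Subsection~\ref{sec:tangles} without the points $p_1,p_2$, the disk $\Delta$, and the clasp along $e_2$. Now $U_0$ consists of four parallel spheres tubed along $e_3,e_4,e_5$, so it is unknotted. The proof of Proposition~\ref{prop:identify} gives $(S^4,U_n)\cong(S^4,U_0)$, so every $U_n$ bounds a $3$-ball. The proof of Proposition~\ref{prop:proj} is unchanged, since it uses only the clasps along $e_3$ and $e_4$ to rule out product $I$-bundles. The argument of Theorem~\ref{thm:main}, with $\bar c=c$ throughout, then shows that $\kappa(U_n)\to\infty$.
\end{proof}

By~\cite{hkm}, each of these bridge positions is related to the $1$-bridge position by perturbations and deperturbations. Every such sequence must begin by increasing the bridge number.

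The line $\CP^1$ has a $1$-bridge position with respect to the genus one trisection of $\CP^2$~\cite{mz2}. Perturbing it twice and applying Theorem~\ref{thm:main} gives the following.

\begin{corollary}
For every $b\geq13$, the line $\CP^1$ has infinitely many pairwise inequivalent unperturbed $b$-bridge positions with respect to the stabilization of the genus one trisection of $\CP^2$.
\end{corollary}

Theorem~\ref{thm:main} also applies to split links and to connected sums of knotted surfaces. These have irreducible bridge positions, so Haken's lemma does not hold for bridge trisections either.

Our argument uses two disjoint subsurfaces $G_+$ and $G_-$, each containing a whole boundary component of $F$. This forces $\Sigma=\partial(F\times I)$ to have positive genus, and so it says nothing about the following question.

\begin{question}
Does the unknotted sphere have an unperturbed bridge position with more than one bridge, with respect to the genus zero trisection of $S^4$?
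\end{question}

\end{document}
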